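\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\eps}{\epsilon}

\title{\bf List Colouring of Graphs with at Most $t\chi$ Vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $F(n,k)$ be the largest list chromatic number of a $k$-chromatic graph with at most $n$ vertices. Reed and Sudakov showed that $F(n,k)=k$ for large $n\le(2-\eps)k$, and later work found $F(n,k)$ to within one for $n\le 3k$. We determine $F(n,k)$ asymptotically for every ratio $n/k$, by a variational formula. For large $k$ we also obtain exact values near $n=3k$, $4k$ and $5k$. In particular
$$F(4k,k)=\lfloor 3k/2\rfloor,\qquad F(5k,k)=\lfloor(8k+1)/5\rfloor .$$
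This confirms, for $m=4,5$ and large $k$, Noel's conjecture that the complete $k$-partite graph with parts of size $m$ is extremal for $n=mk$. We show that his conjecture for general $n$ is false.
\end{abstract}

\section{Introduction}

In list colouring, which goes back to Vizing \cite{viz} and to Erd\H{o}s, Rubin and Taylor \cite{ert}, each vertex $v$ of a graph $G$ has its own list $L(v)$ of colours. A proper colouring is {\it acceptable} if it respects these lists. The {\it list chromatic number} $\chi^l(G)$ is the least $\ell$ such that lists of size $\ell$ always admit an acceptable colouring. It is at least $\chi(G)$, and it can be arbitrarily large for bipartite graphs. One can, however, bound it in terms of $\chi(G)$ and the order of $G$. Let $F(n,k)$ be the maximum of $\chi^l(G)$ over $k$-chromatic graphs with at most $n$ vertices. Adding edges cannot lower $\chi^l$, so the maximum is attained by a complete $k$-partite graph. We write $K_{m*k}$ for the one whose parts all have size $m$.

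Ohba \cite{ohba} conjectured that $F(2k+1,k)=k$. Reed and Sudakov \cite{rs} proved that $F(n,k)=k$ for $n_0(\eps)\le n\le(2-\eps)k$, and Noel, Reed and Wu \cite{nrw} proved the full conjecture. Zhu and Zhu \cite{zz} settled the case $n=2k+2$. For larger $n$, Noel, West, Wu and Zhu \cite{nwwz} showed that
\begin{equation}\label{old}
F(n,k)\le\max\big\{k,\lceil (n+k-1)/3\rceil\big\},
\end{equation}
which is tight to within one for $n\le 3k$.

Beyond $3k$, the sharp results concern the graphs $K_{m*k}$. Kierstead \cite{kie} proved $\chi^l(K_{3*k})=\lceil(4k-1)/3\rceil$, and Kierstead, Salmon and Wang \cite{ksw} proved $\chi^l(K_{4*k})=\lfloor 3k/2\rfloor$. The case $m=5$ is posed as a problem in \cite{nwwz}, and the recent survey \cite{survey} records only $\lfloor 8k/5\rfloor\le\chi^l(K_{5*k})\le 2k$. Alon \cite{alon} showed that $\lim_k\chi^l(K_{m*k})/k$ exists for each $m$, and that $\chi^l(K_{m*k})=(1+o(1))k\ln m$ when $m$ and $k$ both tend to infinity.

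Reed and Sudakov asked how large $\chi^l/\chi$ can be for graphs with at most $t\chi$ vertices, and suggested that equal parts may be extremal. Noel \cite{noel} (see also \cite{nwwz,survey}) conjectured this in two forms.
\begin{itemize}
\item[(A)] $F(mk,k)=\chi^l(K_{m*k})$ for all $m$ and $k$.
\item[(B)] For $n\ge k\ge2$, among $k$-chromatic graphs on $n$ vertices, $\chi^l$ is maximised by a complete $k$-partite graph with independence number $\lceil n/k\rceil$.
\end{itemize}

Our first result says that, asymptotically, the only obstruction to colouring a complete multipartite graph is a weighted count of colours. A {\it palette} is a finite set $C$ of colours, with a list size $1\le\ell\le|C|$ and nonnegative weights $w$ such that $w(C)=\ell$. A {\it cover} of a family of lists is a set of colours meeting all of them. The {\it cost} of the family is the least weight of a cover. For a given palette, let $\kappa_s$ be the largest cost of $s$ lists, each an $\ell$-subset of $C$. In an acceptable colouring of a complete multipartite graph $G$, the parts $U$ use disjoint covers, so their costs add up to at most $\ell$. This leads us to define, with suprema over all palettes,
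$$\gamma_s=\sup\kappa_s,\qquad \lambda(G)=\sup\sum_U\kappa_{|U|},\qquad
\varphi(t)=\sup\big(p\kappa_a+(1-p)\kappa_b\big).$$
The last supremum is also over positive integers $a\le b$ and reals $p\in[0,1]$ with $pa+(1-p)b\le t$.

\begin{theo}\label{main}
For every $\eps>0$ and all sufficiently large $n$, the following hold.
\begin{itemize}
\item[(i)] $|\chi^l(G)-\lambda(G)|\le\eps n$ for every complete multipartite graph $G$ with at most $n$ vertices.
\item[(ii)] $|F(n,k)-\varphi(n/k)\,k|\le\eps n$ for every $1\le k\le n$.
\end{itemize}
\end{theo}

In particular Alon's limit equals $\gamma_m$. We will see that $\gamma_m$ is the worst integrality gap of weighted set cover on $m$ elements, and that
\begin{equation}\label{explicit}
\varphi(t)\le\min\Big\{\frac{t+5}{6},\ \frac{t+11}{10},\ 1+\ln t\Big\}.
\end{equation}
For large $k$ this improves (\ref{old}) at every fixed ratio $t=n/k>3$. Near $t=3,4,5$ we can remove the error term.

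\begin{theo}\label{exact}
Let $m\in\{3,4,5\}$. There is an $\eps>0$ such that the following holds when $k$ is large and $|n-mk|\le\eps k$. Put
$$R=\begin{cases}2k+\big\lfloor\frac{n-mk}{m-1}\big\rfloor&\text{if }n\le mk,\\[2pt]
2k+\big\lfloor\frac{n-mk}{m^2}\big\rfloor&\text{if }n>mk,\end{cases}
\qquad\quad \Phi=\Big\lfloor\frac{(m-1)R+1}{m}\Big\rfloor .$$
Then $\Phi-(m-1)\le F(n,k)\le\Phi$. Moreover $F(n,k)=\Phi$ if $n\le mk$ or if $m^2$ divides $R-1$.
\end{theo}

\begin{theo}\label{noel}
The following hold for all sufficiently large $k$.
\begin{itemize}
\item[(i)] $F(4k,k)=\chi^l(K_{4*k})=\lfloor 3k/2\rfloor$ and $F(5k,k)=\chi^l(K_{5*k})=\lfloor(8k+1)/5\rfloor$. Also $\chi^l(K_{6*k})=\lfloor 5k/3\rfloor$.
\item[(ii)] With $m$ and $\eps$ as in Theorem \ref{exact}, every $k$-chromatic graph $G$ with at most $(m+\eps)k$ vertices and independence number less than $m^2+m$ satisfies $\chi^l(G)\le\chi^l(K_{m*k})$.
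\end{itemize}
\end{theo}

So (A) is true for $m=4,5$ and large $k$. On the other hand (B) is false, by a margin linear in $k$ when $n=\lfloor(m+\eps)k\rfloor$. For a concrete example, let $k$ be a large multiple of $9$. The graph with $k-1$ parts of size $3$ and one part of size $12$ has $3k+9$ vertices and $\chi^l=4k/3+1$. Every $k$-chromatic graph of this order with independence number at most $11$ has $\chi^l\le 4k/3$.

In Section 2 we state the key lemma and derive Theorem \ref{main} from it. The lemma is proved in Section 3, and Section 4 studies the numbers $\gamma_s$. Section 5 outlines the proof of Theorems \ref{exact} and \ref{noel}, and Section 6 supplies the details. We end with some open questions.

\section{The key lemma}

The lemma turns lists with no acceptable colouring into a palette in which the parts are expensive.

\begin{lemma}\label{key}
Fix $M$ and $0<\eps<1$, and let $n$ be large. Let $G$ be a complete multipartite graph with at most $n$ vertices and with parts of size at most $M$. Suppose that lists $L(v)$ of size $\ell>\eps n$ admit no acceptable colouring. Then there are sublists $L'(v)\subseteq L(v)$ of size $\ell'=\ell-\lfloor\eps n\rfloor$, and weights making the set of all colours a palette with list size $\ell'$, such that
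$$\sum_U\cost(U)>(1-\eps)\ell'.$$
Here $\cost(U)$ is the cost of the lists $L'(v)$, $v\in U$.
\end{lemma}

We also use the bound $\gamma_s\le 1+\ln s\le s$, which is proved in Section 4.

\begin{proof}[Proof of Theorem \ref{main}]
(i) Fix a large $M$ and call a part {\it big} if it has more than $M$ vertices. Obtain $G_0$ from $G$ by deleting the big parts. Obtain a complete multipartite graph $G_1$ from $G$ by splitting each big part $U$ into at most $2|U|/M$ parts of size at most $M$. Then $\chi^l(G_0)\le\chi^l(G)\le\chi^l(G_1)$. As $(1+\ln s)/s$ is decreasing, both $\lambda(G)$ and $\lambda(G_1)$ lie between $\lambda(G_0)$ and $\lambda(G_0)+2n(1+\ln M)/M$. So it is enough to prove (i), for every $\eps$, when all parts have size at most a fixed $M$.

If $\eps n<\ell<\chi^l(G)$, then Lemma \ref{key} gives $(1-\eps)(\ell-\eps n)<\lambda(G)$. Since $\ell<n$, we get $\chi^l(G)\le\lambda(G)+2\eps n+1$. As $\eps$ is arbitrary, the upper bound follows.

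For the lower bound, take a palette with $\sum_U\kappa_{|U|}>\lambda(G)-1$. For each $s\le M$ fix $s$ lists of cost $\kappa_s$. The Venn diagram of all these lists has at most $D=2^{M^2}$ cells. Lower the weight of each colour to the least weight in its cell, or to $M$ if that is smaller. The costs do not change, because $\kappa_s\le M$.

Given a positive integer $N$, replace each cell of size $z$ by $\lceil zN/\ell\rceil$ colours of the same weight. Now every list has at least $N$ colours, and the total weight is at most $N+DM$. Give each part of size $s$ the corresponding $s$ lists. If $N+DM\le\lambda(G)-1$, the parts cannot have disjoint covers. Hence $\chi^l(G)\ge\lambda(G)-DM-2$.

(ii) Let $G$ be complete $k$-partite with at most $n$ vertices, and fix a palette. The average of the $k$ points $(|U|,\kappa_{|U|})$ lies on or below a segment joining two of them. Thus $\lambda(G)\le\varphi(n/k)k$.

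Conversely, take a palette and $a,b,p$ as in the definition of $\varphi(n/k)$. Let $G$ have $\lfloor(1-p)k\rfloor$ parts of size $b$, and let its other parts have size $a$. Then $G$ has at most $n$ vertices. Since $(1-p)k\le n/b$,
$$k\big(p\kappa_a+(1-p)\kappa_b\big)-\lambda(G)\le\min\{1,n/b\}(1+\ln b)\le1+\ln n.$$
Now apply (i).
\end{proof}

\section{Proof of the key lemma}

We group the vertices of each part into blocks which are to share a colour, and then apply Hall's Theorem to the blocks, as in \cite{nwwz,ksw}. Reed and Sudakov \cite{rs} verified Hall's condition by making random choices and bounding the load on each colour. We do the same, but we obtain the distribution of these choices by duality.

As there is no acceptable colouring, $\ell<n$, and so the set $C$ of all colours has size less than $n^2$. Put $q=\lfloor\eps n/2^M\rfloor$. For a part $U$, put two colours in the same {\it $U$-class} if they lie in the lists of the same vertices of $U$. Each list on $U$ is a union of at most $2^{M-1}$ classes, so it contains a class with more than $q$ colours.

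A {\it plan} for $U$ is a partition of $U$ into blocks $S_1,\dots,S_j$, together with pairwise disjoint $q$-sets $B_1,\dots,B_j$ of colours such that $B_i\subseteq L(v)$ for all $v\in S_i$. The plan {\it uses} the colours of $\bigcup B_i$. By the previous paragraph, every part has a plan.

Suppose that there is a distribution on the plans of each part such that every colour is used by at most $(1-\eps)q$ parts in expectation. Choose the plans independently. By Chernoff's bound, a given colour is used more than $q$ times with probability at most $e^{-\eps^2q/2}<n^{-2}$. So for some choice no colour is used more than $q$ times. Every block has $q$ colours in its set $B_i$, so Hall's Theorem gives the blocks distinct colours from these sets. This is an acceptable colouring, a contradiction.

Hence the vectors of expected usage, which form a compact convex subset of $\mathbb R^C$, avoid the set $\{z: z_c\le(1-\eps)q\text{ for all }c\}$. A separating hyperplane gives nonnegative weights $w$, not all zero, with
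\begin{equation}\label{dual}
\sum_U\ \min_{\text{plans for }U}w\Big(\bigcup B_i\Big)>(1-\eps)\,q\,w(C).
\end{equation}
Scale $w$ so that $w(C)=\ell'$. For each part $U$, delete from the lists on $U$ the $q$ lightest colours of each $U$-class, or the whole class if it is smaller. A list loses at most $2^{M-1}q\le\eps n$ colours. So we may choose $L'(v)$ of size $\ell'$ among the colours that remain.

Take a cheapest cover of the lists $L'(v)$, $v\in U$, and consider the classes that meet it. Every $v\in U$ has one of these classes inside $L(v)$. Assign $v$ to such a class. This partitions $U$ into blocks. For each block let $B_i$ consist of the $q$ deleted colours of its class. None of them is heavier than a colour of the cover in that class. We have thus found a plan with $w(\bigcup B_i)\le q\cost(U)$, and the lemma follows from (\ref{dual}). \hfill$\Box$

\section{The value of $\gamma_s$}

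In this section $S$ ranges over the nonempty subsets of $[s]=\{1,\dots,s\}$. Let $P_s$ be the polytope of vectors $x\ge0$ with $\sum_{S\ni i}x_S=1$ for all $i$. Its vertices are rational and have at most $s$ nonzero coordinates. For prices $h(S)\ge0$, let $\tau(h)$ be the least total price of a family of sets with union $[s]$. Write $\langle x,h\rangle=\sum_Sx_Sh(S)$.

\begin{lemma}\label{gap}
$\gamma_s$ is the least constant such that $\tau(h)\le\gamma_s\langle x,h\rangle$ for all $h$ and all $x\in P_s$.
\end{lemma}

\begin{proof}
Given $s$ lists in a palette, let $T_S$ be the set of colours lying in exactly the lists indexed by $S$. Put $x_S=|T_S|/\ell$. Let $h(S)$ be the minimum of the cost of the family and the weights in $T_S$. Then $x\in P_s$, $\langle x,h\rangle\le1$, and $\tau(h)$ is the cost of the family.

Conversely, given $h$, the function $\langle x,h\rangle$ is minimised at a vertex $x$. If the minimum is zero then so is $\tau(h)$. Otherwise, for a suitable $\ell$, create $\ell x_S$ colours of weight $h(S)/\langle x,h\rangle$ and put them in the lists indexed by $S$. This gives a palette and $s$ lists of cost at least $\tau(h)/\langle x,h\rangle$.
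\end{proof}

Put $\gamma_0=0$. For any $S$, the traces of the other sets on $[s]\setminus S$ turn $x$ into a point of $P_{s-|S|}$. Give each trace the least price of a set producing it. Lemma \ref{gap} then yields
\begin{equation}\label{step}
\tau(h)\le h(S)+\gamma_{s-|S|}\big(\langle x,h\rangle-x_Sh(S)\big).
\end{equation}
As $\sum x_S|S|=s$, some $S$ has $h(S)\le|S|\langle x,h\rangle/s$. Therefore
\begin{equation}\label{greedy}
\gamma_s\le\max_{1\le j\le s}\Big(\frac js+\gamma_{s-j}\Big).
\end{equation}
By induction $\gamma_s\le1+\frac12+\dots+\frac1s\le1+\ln s$. This is the classical greedy bound for set cover \cite{chv}. For small $s$ we need more. Let $x^*\in P_s$ have value $1/(s-1)$ on each set of size $s-1$.

\begin{lemma}\label{small}
We have $\gamma_1=1$, $\gamma_s=2-2/s$ for $2\le s\le6$, and $\gamma_s\le\frac85+\frac{s-5}{11}$ for all $s$. If $3\le s\le6$ and $\tau(h)=\gamma_s\langle x,h\rangle>0$, then $x=x^*$ and $h(S)=\tau(h)/2$ whenever $|S|=s-1$.
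\end{lemma}

\begin{proof}
The vertices of $P_1$ and $P_2$ are integral, so $\gamma_1=\gamma_2=1$. Taking $x^*$, with price $2$ on $[s]$ and price $1$ on all other sets, shows that $\gamma_s\ge2-2/s$. Define
$$(g_1,\dots,g_{10})=\Big(1,\ 1,\ \frac43,\ \frac32,\ \frac85,\ \frac53,\ 1.78,\ 1.87,\ 1.96,\ 2.05\Big).$$
For $3\le s\le10$ and $1\le i<s$ we have
\begin{equation}\label{num}
\frac{1}{s-i}\Big(\sqrt{s(s-2)(g_s-g_i)}+\sqrt{g_i}\Big)^2\ge s-1,
\end{equation}
with equality exactly when $i=1$ and $s\le6$. Indeed, in that case the left side is $(s-1)^2/(s-1)$. The case $i=2$ follows from the case $i=1$, since $g_2=g_1$. The remaining values of the left side, rounded down, are as follows.
\begin{center}
\begin{tabular}{c|cccccccc}
$s\backslash i$&1&3&4&5&6&7&8&9\\\hline
4&&5.3\\
5&&4.9&6.0\\
6&&5.2&5.1&6.4\\
7&6.4&6.5&6.3&7.1&10.7\\
8&7.9&7.7&7.3&7.8&9.7&11.6\\
9&9.6&9.2&8.7&9.0&10.4&11.0&14.0\\
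10&11.4&10.8&10.2&10.5&11.6&11.9&13.3&16.6
\end{tabular}
\end{center}

We show by induction that $\gamma_s\le g_s$ for $3\le s\le10$. Suppose that $x$ is a vertex of $P_s$ with $\langle x,h\rangle=1$ and $\tau(h)\ge g_s$. If $x_{[s]}>0$, then $x_{[s]}=1$ because $x$ is a vertex, and so $\tau(h)\le1$. Thus every $S$ with $x_S>0$ has $i=s-|S|\ge1$. For such an $S$, (\ref{step}) gives
$$h(S)(1-g_ix_S)\ge\tau(h)-g_i\ge g_s-g_i>0.$$
By the Cauchy--Schwarz inequality and (\ref{num}),
$$s(s-2)h(S)+\frac1{x_S}\ \ge\ \frac{s(s-2)(g_s-g_i)}{1-g_ix_S}+\frac{g_i}{g_ix_S}\ \ge\ (s-1)|S|.$$
Multiply by $x_S$ and sum over the support of $x$. The left side adds up to at most $s(s-2)+s$, and the right side to $s(s-1)$. These are equal, so equality holds throughout. It follows that $\tau(h)=g_s$ and that every set in the support has size $s-1$, that is, $x=x^*$. In particular $\gamma_s\le g_s$.

The bound $\gamma_s\le\frac85+\frac{s-5}{11}$ now holds for $0\le s\le10$. For $s\ge11$ it follows by induction from (\ref{greedy}).

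Finally let $3\le s\le6$ and $\tau(h)=\gamma_s\langle x,h\rangle>0$. Then $x$ minimises $\langle\cdot,h\rangle$ on $P_s$. We have shown that $x^*$ is the only minimising vertex, so $x=x^*$. The $s$ sets of size $s-1$ therefore have total price $s\tau(h)/2$. Any two of them have union $[s]$, and so have total price at least $\tau(h)$. Since $s\ge3$, each has price $\tau(h)/2$.
\end{proof}

The three functions in (\ref{explicit}) are concave and increasing, and each is at least $\gamma_s$ at every integer $s\ge1$. This proves (\ref{explicit}). We also obtain a stability statement.

\begin{cor}\label{stab}
For $3\le m\le6$ and $\delta>0$ there is an $\eta>0$ with the following property. Suppose that $m$ lists in a palette have cost at least $\gamma_m-\eta$. Then for each $i$, at least $(1-\delta)\ell/(m-1)$ colours lie in every list except the $i$th, and all such colours have weight at least $(1-\delta)(m-1)/m$.
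\end{cor}

\begin{proof}
Otherwise take counterexamples with $\eta\to0$, and form $(x,h)$ as in the proof of Lemma \ref{gap}. These pairs are bounded and $\tau$ is continuous. So a subsequence converges to a pair with $\tau(h)=\gamma_m$ and $\langle x,h\rangle\le1$. By Lemma \ref{small}, the limit has $x_S=1/(m-1)$ and $h(S)=(m-1)/m$ whenever $|S|=m-1$. This is a contradiction.
\end{proof}

\section{Exact results: the idea}

Fix $m\ge3$ and define
$$r(s)=1\ \text{ for }s<m,\qquad r(s)=2+\Big\lfloor\frac{s-m}{m^2}\Big\rfloor\ \text{ for }s\ge m,\qquad R(G)=\sum_Ur(|U|).$$
We will see that $r(s)$ colours suffice to cover $s$ lists if each list misses only about a $1/m$ fraction of all the colours. One then expects to colour $G$ whenever $R(G)$ colours are present. This suggests the following statement.

\begin{prop}\label{upper}
Let $3\le m\le6$. There is an $\eps>0$ such that the following holds for large $k$. Let $G$ be a complete $k$-partite graph with at most $(m+\eps)k$ vertices, and suppose that $G=K_{6*k}$ if $m=6$. If $\ell$ is an integer with $\ell\ge(\gamma_m-\eps)k$ and $m\ell>(m-1)(R(G)-1)$, then $\chi^l(G)\le\ell$.
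\end{prop}

\begin{proof}[Proof of Theorems \ref{exact} and \ref{noel}]
For all $s\ge1$ we have $r(s)\le2+\frac{s-m}{m-1}$ and $r(s)\le2+\frac{s-m}{m^2}$. So $R(G)\le R$ for every complete $k$-partite graph $G$ with at most $n$ vertices. Also $\Phi$ is the least integer with $m\Phi>(m-1)(R-1)$. After decreasing $\eps$ if necessary, Proposition \ref{upper} gives $F(n,k)\le\Phi$.

If all parts have size less than $m^2+m$, then $R(G)\le2k$, and the proposition gives $\chi^l(G)\le\lfloor(2(m-1)k+1)/m\rfloor$. This covers $K_{6*k}$. It also covers the graphs in Theorem \ref{noel}(ii), once we add all edges between the classes of an optimal colouring.

For the lower bounds we use a set of $P=R-1$ colours and lists which force $R$ colours to appear.

First let $n\le mk$. We use the construction of \cite{nwwz}. Take $R-k$ parts of size $m$ and $2k-R$ singletons, which is at most $n$ vertices. Split the colours into $m$ nearly equal sets, and give each part of size $m$ their complements as lists. Give the singletons all the colours. Each part of size $m$ needs two colours, so $R$ colours are needed in total. The lists have size at least $P-\lceil P/m\rceil=\Phi-1$. Hence $\chi^l\ge\Phi$. When $n=mk$ this graph is $K_{m*k}$, and the construction works for $m=6$ too. This completes the proof of Theorem \ref{noel}.

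Now let $n>mk$. Take $R-2k$ parts of size $m^2+m$, and let the other parts have size $m$. Again there are at most $n$ vertices. Treat the parts of size $m$ as before. Distribute the colours as evenly as possible over the $m^2$ points of an affine plane of order $m$. In each large part, let the vertices correspond to the lines, and let the list of a line consist of the colours that are not on it. Any two colours lie on a common line, so a large part needs three colours. (A similar covering of pairs, with $15$ lists, appears in \cite{ksw}.) Again $R$ colours are needed. The lists have size at least $P-m\lceil P/m^2\rceil$. This is at least $\Phi-m$, and it equals $\Phi-1$ if $m^2$ divides $P$.
\end{proof}

The proof of Proposition \ref{upper} has two stages. Suppose that some lists admit no acceptable colouring. The key lemma and Corollary \ref{stab} show that almost all parts have size $m$, and that their lists resemble those of the first construction on a common set of about $2k$ colours. We then colour such lists directly. A few parts are coloured first, and are chosen to make up any shortage of colours in the common set. The exceptional parts come next. Hall's Theorem handles the rest.

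\section{Exact results: the details}

We begin with the property of $r$ mentioned above. It is a robust form of a standard counting bound for covering designs.

\begin{lemma}\label{cover}
For each $m\ge3$ there is a $\theta>0$ such that any $s$ subsets of a finite nonempty set $Z$, each missing at most $(1/m+\theta)|Z|$ elements, have a cover of size at most $r(s)$.
\end{lemma}

\begin{proof}
Let $B_1,\dots,B_s$ be the complements of the sets. Choose $\rho>0$ small in terms of $m$, and then $\theta$ small in terms of $\rho$. If $s<m$, some element lies in no $B_i$, and we are done.

Let $m\le s<m^2+m$. Call a cell of the Venn diagram of the $B_i$ {\it large} if it has at least $\rho|Z|$ elements. If every large cell lay in at least $m+1$ of the $B_i$, we would have
$$(m+1)(1-2^s\rho)\le s(1/m+\theta)\le m+1-1/m+s\theta,$$
which is false. So some element $z$ of a large cell lies in at most $m$ of the $B_i$. The union of these $B_i$ is not all of $Z$. This is clear if there are fewer than $m$ of them. If there are $m$, they share a large cell, and their union has size at most $(1+m\theta-(m-1)\rho)|Z|$. Now $z$ and an element outside this union form a cover.

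If $s\ge m^2+m$, choose an element lying in at most $s/2$ of the $B_i$, and apply induction to the sets which miss it. This suffices because $r(\lfloor s/2\rfloor)\le r(s)-1$ in this range.
\end{proof}

\begin{lemma}\label{finish}
For each $m\ge3$ there is a $\delta>0$ such that the following holds for large $k$. Let $G$ be a complete $k$-partite graph with lists of size $\ell$, whose parts are divided into {\rm regular} and {\rm irregular} ones. Suppose that:
\begin{enumerate}
\item $\ell\ge(2-2/m-\delta)k$ and $m\ell>(m-1)(R(G)-1)$.
\item The irregular parts contain at most $\delta k$ vertices in total.
\item Each regular part $U$ has $m$ vertices $v_1,\dots,v_m$. It has disjoint sets of colours $T_1(U),\dots,T_m(U)$, each of size at least $(2/m-\delta)k$, with $T_i(U)\subseteq L(v_j)$ for all $j\ne i$.
\item All the sets $T_i(U)$ lie in one set $Z_0$ of at most $(2+\delta)k$ colours.
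\end{enumerate}
Then $G$ has an acceptable colouring.
\end{lemma}

\begin{proof}
Implicit constants depend only on $m$. For regular $U$ put $Z_U=\bigcup_iT_i(U)$, so that $|Z_0\setminus Z_U|=O(\delta k)$. Let $Z$ be the set of colours which lie in $Z_U$ for at least half of the regular parts $U$. Double counting gives $|Z_0\setminus Z|=O(\delta k)$. Since $R(G)\le2k+\delta k$, the shortage $d=\max\{0,R(G)-|Z|\}$ is $O(\delta k)$. We colour in three steps. The first two use only $O(\delta k)$ colours.

\medskip\noindent{\bf Step I.} If a regular part is coloured using $j$ colours of $Z$, we say that it {\it saves} $2-j$. While the total saving is less than $d$, make one of the following moves, using (b) only if (a) is impossible.
\begin{itemize}
\item[(a)] Find an uncoloured regular part whose lists have an unused colour in common, and give this colour to the whole part. This saves $1$ if the colour is in $Z$, and $2$ otherwise.
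\item[(b)] Find an uncoloured regular part $U$ in which some $L(v_i)$ contains an unused colour outside $Z$. Give this colour to $v_i$, and give the rest of $U$ one unused colour from $T_i(U)\cap Z$. This saves $1$.
\end{itemize}
At most $d$ moves are made, so the second colour in (b) is always available.

Suppose that no move is possible and that the total saving is at most $d-1$. Say we have made $n_1$ moves (a) with a colour in $Z$, $n_2$ other moves (a), and $n_3$ moves (b). Take an uncoloured regular part $U$. Every colour outside $Z$ in a list of $U$ has been used. Every colour common to all the lists of $U$ has been used too, and in a move (a), because (a) has priority. Counting the appearances of colours in the lists of $U$, we get
\begin{align*}
m\ell&\le(m-1)|Z|+n_1+mn_2+(m-1)n_3\\
&\le(m-1)\big(|Z|+n_1+2n_2+n_3\big)\le(m-1)\big(R(G)-1\big).
\end{align*}
This contradicts Condition 1. So we reach a total saving of at least $d$.

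\medskip\noindent{\bf Step II.} Colour the irregular parts one at a time. In a part $U$, first give vertices unused colours outside $Z$ for as long as this is possible. Each remaining vertex has at least $\ell-O(\delta k)$ unused colours in its list, all of them in $Z$. These miss at most a $1/m+O(\delta)$ fraction of $Z$. By Lemma \ref{cover}, we can finish $U$ with at most $r(|U|)$ colours of $Z$.

\medskip\noindent{\bf Step III.} Let $k'$ be the number of parts still uncoloured, all of them regular, and let $Z'$ be the set of unused colours in $Z$. Steps I and II used at most $R(G)-2k'-d$ colours of $Z$. So $|Z'|\ge2k'$.

Each set $Z'\cap Z_U$ has at least $2k-O(\delta k)>k$ colours. We can therefore pick distinct colours $c_U\in Z'\cap Z_U$ for the uncoloured parts. If $c_U\in T_i(U)$, split $U$ into two blocks: $U-v_i$ with list $Z'\cap T_i(U)$, and $\{v_i\}$ with list $Z'\cap(Z_U\setminus T_i(U))$. It remains to give the $2k'$ blocks distinct colours from these lists.

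Suppose that a set $X$ of blocks violates Hall's condition. The colours $c_U$ show that $X$ contains a block $\{v_i\}$. Its list has at least $(2-2/m-O(\delta))k>k$ colours, so $|X|>k$. Thus $X$ contains both blocks of some part $U$, and $|X|>|Z'\cap Z_U|\ge2k-O(\delta k)$. It follows that $X$ contains both blocks of all but $O(\delta k)$ of the regular parts. By the definition of $Z$, the lists in $X$ then have union $Z'$. But $|Z'|\ge2k'\ge|X|$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{upper}]
Take $\delta$ from Lemma \ref{finish}, and let $\delta_1<1/8$ be much smaller than $\delta$. Let $\eta<1/10$ satisfy Corollary \ref{stab} with $\delta_1$, both for $m$ lists and for four lists. Let $\eps$ be much smaller than $\delta_1\eta$. Implicit constants below are absolute.

Suppose that some lists of size $\ell$ admit no acceptable colouring. Put $M=300$, and split each part $U$ with $|U|>M$ into at most $2|U|/M$ parts of size at most $M$. The new graph has no acceptable colouring either. Apply Lemma \ref{key} to it with $n=(m+1)k$. We obtain a palette with list size $\ell'\ge(\gamma_m-O(\eps))k$. For a part $U$ of $G$ that was split, let $\cost(U)$ be the sum of the costs of its pieces. Then $\sum_U\cost(U)>(1-\eps)\ell'$.

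Let $\sigma=\frac16,\frac18,\frac2{21},0$ for $m=3,4,5,6$ respectively, and put
$$\Delta(U)=\gamma_m+\sigma(|U|-m)-\cost(U).$$
Call a size {\it critical} if it is $m$, or if $m=3$ and it is $1$ or $4$. By Lemma \ref{small}, $\gamma_s=\gamma_m+\sigma(s-m)$ for critical $s$. When $m\le5$, the same lemma gives $\gamma_s<\gamma_m+\sigma(s-m)$ for all other $s$. When $m=6$, no other size occurs. If $|U|>M$, then
$$\cost(U)\le\frac{2|U|(1+\ln M)}{M}<\frac{|U|}{20},\qquad\text{while}\qquad \gamma_m+\sigma(|U|-m)\ge\frac{2|U|}{21}.$$
Hence $\Delta(U)\ge0$ for every part. Moreover there is an absolute constant $\alpha>0$ such that $\Delta(U)\ge\alpha|U|$ unless $|U|$ is critical. Summing over the parts,
$$0\le\sum_U\Delta(U)<\gamma_mk+\sigma\big(|V(G)|-mk\big)-(1-\eps)\ell'.$$
It follows that
\begin{equation}\label{tight}
\sum_U\Delta(U)=O(\eps k),\qquad |V(G)|=mk+O(\eps k),\qquad \ell'=\gamma_mk+O(\eps k).
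\end{equation}
Call $U$ {\it tight} if $|U|$ is critical and $\Delta(U)\le\eta$. By (\ref{tight}), the parts which are not tight contain $O(\eps k/\eta)$ vertices in total.

For $m=3$ we must also bound the number of tight parts of sizes $1$ and $4$. These two kinds cannot both occur. The list of a tight singleton has $\ell'$ colours of weight at least $1-\eta$, so the colours outside it weigh at most $\eta\ell'$ in total. By Corollary \ref{stab}, a tight part of size $4$ yields at least $7\ell'/6$ colours of weight at least $21/32$. Those outside the singleton's list would weigh at least $7\ell'/64>\eta\ell'$. So the numbers $|U|-3$, over the tight parts with $|U|\neq3$, all have the same sign. Since $\sum_U(|U|-3)=O(\eps k)$, there are $O(\eps k/\eta)$ such parts.

In all cases, declare the tight parts of size $m$ to be regular. Then Conditions 1 and 2 of Lemma \ref{finish} hold. Let $Z_0$ be the set of colours of weight at least $(1-\delta_1)(m-1)/m$. The total weight is $\ell'$, so (\ref{tight}) gives $|Z_0|\le(2+O(\delta_1))k$. For each regular part, Corollary \ref{stab} supplies disjoint sets $T_i(U)\subseteq Z_0$ as in Condition 3, of size at least
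$$\frac{(1-\delta_1)\ell'}{m-1}\ge\Big(\frac2m-O(\delta_1)\Big)k.$$
So Conditions 3 and 4 hold too. Lemma \ref{finish} now gives an acceptable colouring, a contradiction.
\end{proof}

\section{Concluding remarks}

Theorem \ref{main} answers the question of Reed and Sudakov in the limit of large chromatic number: the largest ratio $\chi^l/\chi$ for $k$-chromatic graphs with at most $tk$ vertices tends to $\varphi(t)$ as $k\to\infty$. We do not have a closed formula for $\varphi$, but it can be computed to any accuracy. Restricting to $a,b\le M$ changes $\varphi(t)$ by at most $t(1+\ln M)/M$, and leaves an optimisation over the sizes and weights of boundedly many cells. Alon's theorem and (\ref{explicit}) show that $\varphi(t)=(1+o(1))\ln t$ as $t\to\infty$.

For $3\le t\le4$, our two constructions and (\ref{explicit}) give
$$\max\Big\{\frac{2t+30}{27},\ \frac{t+2}{4}\Big\}\le\varphi(t)\le\frac{t+5}{6}.$$
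By Theorem \ref{exact}, the lower bound is the truth near both ends of this interval. We expect that it is the truth throughout.

Conjecture (A) remains open for $m\ge6$, and for $m=4,5$ when $k$ is small. By Theorem \ref{main}, its asymptotic form is equivalent to the identity $\varphi(m)=\gamma_m$, a statement about set cover alone. Finally, it would be interesting to know whether, for each fixed $t$, the error $F(\lfloor tk\rfloor,k)-\varphi(t)k$ stays bounded as $k$ grows.

\end{document}
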